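\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dM}{\partial M}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Partial data for the Hodge Laplacian]{Partial Data for the Hodge Laplacian: \\ A Short Proof with Two Carleman Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chung, Salo and Tzou proved that a matrix potential for the Hodge Laplacian is determined by partial knowledge of the relative-to-absolute or absolute-to-relative map, on three dimensional admissible manifolds with a product metric and on Euclidean domains of dimension at least three. We give a short proof of these theorems, valid for all bounded potentials. The Carleman estimate for the system is obtained by applying one scalar identity to two weights and adding the results. The potential is then recovered from unattenuated ray transforms, one entry at a time.
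\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:intro}

We study an inverse problem for an elliptic system in which the measurements cover only part of the boundary. The scalar model is Calder\'on's problem \cite{C}, in the form that asks for the potential in $(-\Delta+q)u=0$ given the Dirichlet-to-Neumann (DN) or Neumann-to-Dirichlet (ND) map. For full data on a domain in $\R^n$, $n \geq 3$, uniqueness was proved in \cite{SU}. The following partial data results form the background of this note.
\begin{itemize}
\item For the DN map it suffices to prescribe data near one face of the boundary and to measure near the opposite face, the faces being defined by a limiting Carleman weight \cite{KSU}. This builds on \cite{BU} and was extended to manifolds in \cite{KeSa}.
\item The same holds for the ND map \cite{Ch}.
\item Chung, Salo and Tzou \cite{CST} proved the analogous theorem for the Hodge Laplacian with a matrix potential and relative or absolute boundary conditions. Their Carleman estimate was applied to Maxwell's equations in \cite{COST}.
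\item For scalar equations, recent preprints prove uniqueness from the DN map on an arbitrary boundary patch \cite{O}, \cite{CFKU}, \cite{FK}. These results do not cover the systems considered here, and we do not use them.
\end{itemize}

Our aim is a simpler proof of the theorems of \cite{CST}; the original proof is the only earlier one we know. Most of its work goes into a Carleman estimate. Relative boundary conditions are of Dirichlet type for some components of a form and of Robin type for the others. For the latter, integration by parts produces the tangential gradient on the boundary with the wrong sign. Following \cite{Ch}, this term is controlled in \cite{CST} by localizing, flattening the boundary, and factorizing the operator separately at low and high frequencies. The passage to forms requires a series of boundary identities and an induction on the degree.

We change the sign of the bad term by adding the same identity for a second, smaller weight. The sum of the two boundary integrands is pointwise positive. The resulting scalar estimate tolerates lower order terms in both the equation and the boundary condition, so it applies directly to the components of a form. The recovery of the potential also becomes shorter. In \cite{CST} it uses attenuated ray transforms of tensors of orders $0$, $1$ and $2$, followed by hyperbolic and elliptic unique continuation. Here the first nonvanishing moment of the potential, written in a complex frame, gives uncoupled transforms with no attenuation.

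Several of the ideas are borrowed. Adding Carleman identities for two weights is a known way to treat Neumann conditions in parabolic control theory \cite{CIK}, \cite{FI}. In its usual form the weight is pseudoconvex and constant along the boundary, and it is mirrored so that boundary terms cancel. Our weight is a limiting one and varies along the boundary. What we add is a partial reflection, which gives positivity, and an estimate showing that the second weight needs no convexity. The convexified weight and the Dirichlet case are as in \cite{KSU}, \cite{KeSa}, the amplitudes are those of \cite{DKSaU}, \cite{CST}, and taking moments is the device of differentiating at zero attenuation from \cite{DKLS}.

The results are stated in Section \ref{sec:results}, and Section \ref{sec:notation} recalls some standard facts. Sections \ref{sec:identity}--\ref{sec:forms} prove the Carleman estimate. Section \ref{sec:cgo} constructs solutions, Section \ref{sec:tensor} recovers the potential in three dimensions, and Section \ref{sec:higher} treats Euclidean domains.

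\section{Statement of results} \label{sec:results}

Let $(M_0,g_0)$ be a compact oriented manifold of dimension $n-1 \geq 2$ with smooth boundary. Let $M \subset \R \times M_0$ be a compact $n$-dimensional submanifold with smooth boundary, with metric $g = c(e \oplus g_0)$, where $e = dx_1^2$ and $c>0$ is smooth. Such an $(M,g)$ is called \emph{CTA} (conformally transversally anisotropic). It is \emph{admissible} if $M_0$ is simple, that is, $\partial M_0$ is strictly convex and each exponential map is a diffeomorphism from its domain onto $M_0$. With $\nu$ the outer unit normal, put
\[
\dM_{\pm} = \{ p \in \dM : \pm \partial_\nu x_1(p) \geq 0 \}.
\]
Throughout, $\Gamma_\pm \subset \dM$ are neighbourhoods of $\dM_\pm$. Passing to their interiors, we take them to be open.

Write $-\Delta = d\delta + \delta d$ for the Hodge Laplacian on sections of the complexified exterior algebra $\Lambda M$, and $t$ for the pullback of forms to $\dM$. Let $Q$ be an $L^\infty$ endomorphism of $\Lambda M$; it need not preserve degrees. The relative-to-absolute and absolute-to-relative maps are
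\[
N^{RA}_Q : (tu, t\delta u) \mapsto (t{*u}, t\delta {*u}), \qquad N^{AR}_Q : (t{*u}, t\delta {*u}) \mapsto (tu, t\delta u),
\]
where $(-\Delta+Q)u=0$ in $M$. Each map is defined when $0$ is not an eigenvalue of the corresponding boundary value problem.

\begin{theorem} \label{thm:RA}
Suppose that $M$ is admissible, $n=3$ and $c=1$. Let $Q_1,Q_2$ be $L^\infty$ endomorphisms of $\Lambda M$ whose relative-to-absolute maps are defined. If
\[
N^{RA}_{Q_1}(f_0,f_1)|_{\Gamma_+} = N^{RA}_{Q_2}(f_0,f_1)|_{\Gamma_+}
\]
for all smooth $(f_0,f_1)$ supported in $\Gamma_-$, then $Q_1=Q_2$.
\end{theorem}

\begin{theorem} \label{thm:AR}
Theorem \ref{thm:RA} remains true with $N^{AR}$ in place of $N^{RA}$.
\end{theorem}

\begin{theorem} \label{thm:Euclid}
Both statements hold for every bounded smooth domain in $\R^n$, $n \geq 3$, with $\dM_\pm$ defined by $\alpha \cdot x$ in place of $x_1$ for any unit vector $\alpha$.
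\end{theorem}

These contain Theorems 2.1--2.3 of \cite{CST}, where the potentials are continuous and the maps agree on all data in $H^{1/2} \times H^{-1/2}$ supported in $\Gamma_-$. The main step is the next estimate. Here $\norm{\cdot}$ and $\norm{\cdot}_{\dM}$ are the $L^2$ norms on $M$ and $\dM$, and $\nabla$ is the full covariant derivative, also at boundary points.

\begin{theorem} \label{thm:Carleman}
Let $M$ be CTA, let $Q$ be an $L^\infty$ endomorphism of $\Lambda M$, and let $C_0 \geq 0$. There are $C,\tau_0>0$ with the following property. If $\tau \geq \tau_0$ and $w \in H^2(M,\Lambda M)$ satisfies
\begin{equation} \label{eq:bc}
w=0, \ \nabla w=0 \ \text{ on } \Gamma_+, \qquad tw=0, \ \abs{t\delta w} \leq C_0\abs{w} \ \text{ on } \dM,
\end{equation}
then
\begin{multline*}
\tau \norm{e^{\tau x_1}w} + \norm{e^{\tau x_1}\nabla w} + \tau^{3/2}\norm{e^{\tau x_1}w}_{\dM} + \tau^{1/2}\norm{e^{\tau x_1}\nabla w}_{\dM} \\
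\leq C \norm{e^{\tau x_1}(-\Delta+Q)w}.
\end{multline*}
\end{theorem}

With $h=1/\tau$ and $u=e^{\tau x_1}w$, this gives the Carleman estimate \cite[Theorem 2.4]{CST}. Applied to $*w$, it gives \cite[Theorem 2.5]{CST}. Reversing the $x_1$ axis gives the same estimate with $e^{-\tau x_1}$ and $\Gamma_-$.

The Hodge star commutes with $\Delta$, and $** = \pm 1$ in each degree. Hence $N^{AR}_Q$ and $N^{RA}_{*Q*^{-1}}$ agree up to signs depending only on the degree. It is therefore enough to treat $N^{RA}$.

Besides textbook facts about the Hodge Laplacian \cite{T} and simple manifolds \cite[Chapter 3]{PSU23}, we use two published theorems on ray transforms, stated in Section \ref{sec:tensor}. Both come from papers on which \cite{CST} also relies, and neither is needed for Theorems \ref{thm:Euclid} and \ref{thm:Carleman}. No result of \cite{CST} or \cite{Ch} is used.

\section{Notation and identities} \label{sec:notation}

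The pointwise product $\ip{\cdot}{\cdot}$ is complex bilinear. We write $(u|v) = \int_M \ip{u}{\bar v}$, and $(u|v)_{\dM}$ for the same integral over $\dM$. Vectors and covectors are identified by the metric. In an orthonormal frame,
\[
d = \sum_j e_j \wedge \nabla_{e_j}, \qquad \delta = -\sum_j i_{e_j}\nabla_{e_j}.
\]
By the Weitzenb\"ock formula, $\Delta + \nabla^*\nabla$ has order zero. We fix $s \in C^\infty(M)$ which is positive in the interior and satisfies $s=0$, $\nabla s=-\nu$ on $\dM$.

Put
\[
\cR u = (tu, t\delta u), \qquad \cA u = (t i_\nu du, t i_\nu u).
\]
In each degree $t{*u} = \pm {*_{\dM}}\, t i_\nu u$ and $\delta {*u} = \pm {*du}$. Thus $\cA u$ and $(t{*u}, t\delta{*u})$ determine each other pointwise. For $u,v \in H^2(M,\Lambda M)$, Green's formula reads
\begin{equation} \label{eq:green}
((-\Delta+Q)u|v) - (u|(-\Delta+Q^*)v) = (\cR u|\cA v)_{\dM} - (\cA u|\cR v)_{\dM}.
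\end{equation}

On the domain $\{u \in H^2 : \cR u=0\}$ the operator $-\Delta$ is self-adjoint with compact resolvent \cite[Section 5.9]{T}. So if $N^{RA}_Q$ is defined, then $-\Delta+Q$ and $-\Delta+Q^*$ both map this domain bijectively onto $L^2$. Every smooth pair $(f_0,f_1)$ equals $\cR u$ for a smooth $u$: take $u = u_0 + s\,ds \wedge u_1$ with $tu_0=f_0$ and $tu_1 = t\delta u_0 - f_1$. Hence the two homogeneous equations have unique $H^2$ solutions with any given smooth relative data.

\begin{lemma} \label{lem:boundary}
Let $w \in H^2(M,\Lambda M)$ and $tw=0$. Then, with $C$ depending only on $M$,
\begin{equation} \label{eq:robin}
\abs{t\delta w + t i_\nu \nabla_\nu w} \leq C\abs{w} \quad \text{on } \dM.
\end{equation}
If also $t\delta w=0$ and $\cA w=0$ on an open set $\Gamma \subset \dM$, then $w=0$ and $\nabla w=0$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{n-1}$ be a local orthonormal frame of $\dM$, and let $\eta$ be a wedge product of some of the $e_j$. The functions $\ip{w}{e_j \wedge \eta}$ vanish on $\dM$, and so do their tangential derivatives. Therefore
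\[
\ip{\delta w + i_\nu \nabla_\nu w}{\eta} = -\sum_{j<n} \ip{\nabla_{e_j}w}{e_j \wedge \eta} = \sum_{j<n} \ip{w}{\nabla_{e_j}(e_j \wedge \eta)},
\]
which proves \eqref{eq:robin}. On $\Gamma$ we have $tw=0$ and $ti_\nu w=0$, so $w$ and its tangential derivatives vanish there. Then $ti_\nu\nabla_\nu w=0$ by \eqref{eq:robin}, and $t\nabla_\nu w = ti_\nu dw=0$.
\end{proof}

\section{Carleman estimates and boundary terms} \label{sec:identity}

We begin with the usual scalar computation, keeping all boundary terms. For a real vector field $Y$ and a real function $w$, define on $\dM$
\begin{equation} \label{eq:b}
b_Y(w) = \ip{Y}{\nu}\big(\abs{\nabla w}^2 - 2\abs{Y}^2w^2\big) - 2\big(Yw + \abs{Y}^2w\big)\partial_\nu w.
\end{equation}

\begin{prop} \label{prop:identity}
Let $\Psi \in C^\infty(M)$ and $w \in H^2(M)$ be real. Put $Y=\nabla\Psi$ and $u=e^\Psi w$. Then
\begin{equation} \label{eq:basic}
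\begin{split}
\tfrac12\norm{e^\Psi\Delta w}^2 \geq{}& \tfrac12\norm{2Yu+(\Delta\Psi)u}^2 + \int_{\dM} \big(e^{2\Psi}b_Y(w) - (\Delta\Psi)u\,\partial_\nu u\big) \\
&+ \int_M \big(2\nabla^2\Psi(\nabla u,\nabla u) + 2\nabla^2\Psi(Y,Y)u^2 + u\ip{\nabla\Delta\Psi}{\nabla u}\big)
\end{split}
\end{equation}
and
\begin{equation} \label{eq:energy}
\norm{\nabla u}^2 = \int_M \abs{Y}^2u^2 - (e^\Psi\Delta w|u) + \int_{\dM} e^{2\Psi}w\,\partial_\nu w.
\end{equation}
\end{prop}

\begin{proof}
Every term is continuous on $H^2(M)$, so we may take $w$ smooth. We have $e^\Psi\Delta w = Au+Bu$, where
\[
Au = \Delta u + \abs{Y}^2u, \qquad Bu = -2Yu - (\Delta\Psi)u.
\]
Thus $\frac12\norm{e^\Psi\Delta w}^2 \geq \frac12\norm{Bu}^2 + (Au|Bu)$. Note that
\[
2\ip{\nabla u}{\nabla(Yu)} = 2\nabla^2\Psi(\nabla u,\nabla u) + Y\abs{\nabla u}^2, \qquad uBu = -\operatorname{div}(u^2Y).
\]
The divergence theorem now gives
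\begin{align*}
(\Delta u|Bu) &= \int_M \big(2\nabla^2\Psi(\nabla u,\nabla u) + u\ip{\nabla\Delta\Psi}{\nabla u}\big) \\
&\qquad + \int_{\dM} \big(\ip{Y}{\nu}\abs{\nabla u}^2 + (Bu)\partial_\nu u\big), \\
(\abs{Y}^2u|Bu) &= \int_M 2\nabla^2\Psi(Y,Y)u^2 - \int_{\dM} \ip{Y}{\nu}\abs{Y}^2u^2.
\end{align*}
Since $\nabla u = e^\Psi(\nabla w + wY)$,
\[
\ip{Y}{\nu}\big(\abs{\nabla u}^2 - \abs{Y}^2u^2\big) - 2(Yu)\partial_\nu u = e^{2\Psi}b_Y(w),
\]
and \eqref{eq:basic} follows. For \eqref{eq:energy}, integrate $e^{2\Psi}w\Delta w$ by parts once.
\end{proof}

\section{The $0$-form case} \label{sec:scalar}

In this section $g=e \oplus g_0$. For $K,\tau \geq 1$ put
\[
\Phi = \tau x_1 + \tfrac12 Kx_1^2, \qquad [w]_M^2 = \int_M e^{2\Phi}\big(\abs{\nabla w}^2 + \tau^2\abs{w}^2\big),
\]
and let $[w]_{\dM}^2$ be the integral of the same expression over $\dM$. Constants $C$ are independent of $K$, $\tau$ and $w$. Constants $C_K$ may also depend on $K$.

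\begin{prop} \label{prop:scalar}
There is $K_0$ such that, for $K \geq K_0$ and $\tau \geq \tau_0(K)$, every function $w \in H^2(M)$ with $w=0$ and $\nabla w=0$ on $\Gamma_+$ satisfies
\begin{equation} \label{eq:scalar}
K[w]_M^2 + \tau[w]_{\dM}^2 \leq C\norm{e^\Phi\Delta w}^2 + C\tau\norm{e^\Phi\partial_\nu w}_{\dM}^2.
\end{equation}
If $w=0$ on all of $\dM$, the last term may be omitted.
\end{prop}

Let $E=\dM \setminus \Gamma_+$ and $a=\partial_1 s$. On $\dM$ we have $a=-\ip{\partial_1}{\nu}$, so $a>0$ on the compact set $E$. The second weight will be $\Phi-\tau\rho$, with $\rho$ as in the next lemma. To leading order in $\tau$, this reverses and halves the normal derivative of $\Phi$ on $E$.

\begin{lemma} \label{lem:rho}
There is a smooth $\rho \geq 0$ on $M$ with $\rho=0$ and $\nabla\rho=-\frac32a\nu$ on $E$, such that for real $u \in H^1(M)$ and $\tau \geq 1$,
\begin{equation} \label{eq:layer}
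\tau\norm{e^{-\tau\rho}u}^2 \leq C\big(\norm{u}^2 + \norm{u}\,\norm{\partial_1u} + \norm{u}_{\dM}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth $\chi : M \to [0,1]$, supported in $\{a>0\}$ and equal to $1$ on $E$. Set
\[
\rho = \tfrac32\chi as + (1-\chi)^2 \geq 0.
\]
The zeros of $\rho$ are the boundary points where $\chi=1$. There $\nabla\rho=-\frac32a\nu$ and $\partial_1\rho=\frac32a^2>0$. By compactness, $1 \leq C_1\partial_1\rho + C_2\rho$ on $M$ for some $C_1,C_2>0$. Multiply this inequality by $\tau e^{-2\tau\rho}u^2$ and integrate. Then \eqref{eq:layer} follows from $\tau\rho e^{-2\tau\rho} \leq 1$ and
\[
2\tau\int_M (\partial_1\rho)e^{-2\tau\rho}u^2 = 2\int_M e^{-2\tau\rho}u\,\partial_1u + \int_{\dM} ae^{-2\tau\rho}u^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scalar}]
We may assume that $w$ is real. Put $u=e^\Phi w$ and $F=\norm{e^\Phi\Delta w}^2$, and always take $\tau$ large in terms of $K$. All boundary integrands below vanish outside $E$.

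We use Proposition \ref{prop:identity} with $\Psi=\Phi$ and with $\Psi=\Phi-\tau\rho$. In both cases $\Psi \leq \Phi$, with equality on $E$, and the derivatives of $\Psi$ of orders one to three are bounded by $C\tau$. So the boundary term containing $\Delta\Psi$ in \eqref{eq:basic} is bounded by $C[w]_{\dM}^2$. By \eqref{eq:b}, removing the summand $Kx_1\partial_1$ from $Y=\nabla\Psi$ changes the other boundary term by at most $C_K[w]_{\dM}^2$. Moreover, \eqref{eq:energy} gives
\begin{equation} \label{eq:gradient}
\norm{\nabla(e^\Psi w)}^2 \leq C\tau^2\norm{e^\Psi w}^2 + \tau^{-2}F + \tau^{-1}[w]_{\dM}^2.
\end{equation}
In particular $K[w]_M^2 \leq C(K\tau^2\norm{u}^2 + F + [w]_{\dM}^2)$. It therefore suffices to bound
\begin{equation} \label{eq:goal}
K\tau^2\norm{u}^2 + \tau[w]_{\dM}^2
\end{equation}
by the right side of \eqref{eq:scalar}.

\smallskip
\noindent\emph{The first weight.} For $\Psi=\Phi$ we have $Y=(\tau+Kx_1)\partial_1$, $\abs{Y} \geq \tau/2$, $\nabla^2\Psi=K\,dx_1^2$ and $\Delta\Psi=K$. The square in \eqref{eq:basic} is at least $\frac14\tau^2\norm{\partial_1u}^2 - \frac12K^2\norm{u}^2$, and the integral over $M$ is at least $\frac12K\tau^2\norm{u}^2$. Hence
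\begin{equation} \label{eq:first}
\frac{\tau^2}{4}\big(\norm{\partial_1u}^2 + K\norm{u}^2\big) + \int_E e^{2\Phi}b_{\tau\partial_1}(w) \leq F + C_K[w]_{\dM}^2.
\end{equation}
If $w=0$ on $\dM$, then $b_{\tau\partial_1}(w)=\tau a\abs{\nabla w}^2$. The last term is then absorbed for large $\tau$, and \eqref{eq:goal} is at most $CF$. This proves the final assertion of the proposition, and also covers the case $E=\emptyset$.

\smallskip
\noindent\emph{The second weight.} Now let $\Psi=\Phi-\tau\rho$, $v=e^{-\tau\rho}u$ and $X=\partial_1-\nabla\rho$. In \eqref{eq:basic} we discard the square and bound the integral over $M$ in absolute value by $C\tau(\norm{\nabla v}^2+\tau^2\norm{v}^2)$. Using \eqref{eq:gradient} and then \eqref{eq:layer}, we obtain
\begin{equation} \label{eq:second}
\begin{split}
\int_E e^{2\Phi}b_{\tau X}(w) &\leq CF + C\tau^3\norm{v}^2 + C_K[w]_{\dM}^2 \\
&\leq CF + C\tau^2\big(\norm{u}^2 + \norm{u}\,\norm{\partial_1u}\big) + C_K[w]_{\dM}^2.
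\end{split}
\end{equation}

\smallskip
\noindent\emph{The sum.} Let $\varepsilon=\frac12\min_E a^2$ and
\[
b = b_{\tau\partial_1}(w) + 2(1+\varepsilon)b_{\tau X}(w).
\]
Add $2(1+\varepsilon)$ times \eqref{eq:second} to \eqref{eq:first}. Since $C\norm{u}\,\norm{\partial_1u} \leq \frac14\norm{\partial_1u}^2 + C^2\norm{u}^2$, we get for all large $K$
\begin{equation} \label{eq:sum}
\frac{K\tau^2}{8}\norm{u}^2 + \int_E e^{2\Phi}b \leq CF + C_K[w]_{\dM}^2.
\end{equation}
On $E$ we have $X=\partial_1+\frac32a\nu$, so $\ip{X}{\nu}=\frac12a$ and $\abs{X}^2=1-\frac34a^2$. Write $\nabla'$ for the tangential gradient. Up to terms bounded by $C\tau\abs{\partial_\nu w}(\abs{\nabla w}+\tau\abs{w})$, formula \eqref{eq:b} shows that $b$ equals
\begin{multline*}
\tau a\big(2\tau^2w^2 - \abs{\nabla'w}^2\big) + (1+\varepsilon)\tau a\big(\abs{\nabla'w}^2 - (2-\tfrac32a^2)\tau^2w^2\big) \\
= \tau a\Big(\varepsilon\abs{\nabla'w}^2 + \big(\tfrac32(1+\varepsilon)a^2 - 2\varepsilon\big)\tau^2w^2\Big).
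\end{multline*}
As $a^2 \geq 2\varepsilon$, this is at least $\varepsilon\tau a(\abs{\nabla'w}^2+\tau^2w^2)$. By Young's inequality,
\[
b \geq C^{-1}\tau\big(\abs{\nabla w}^2 + \tau^2w^2\big) - C\tau\abs{\partial_\nu w}^2 \quad \text{on } E.
\]
Insert this in \eqref{eq:sum} and absorb $C_K[w]_{\dM}^2$ by taking $\tau$ large. This gives the required bound for \eqref{eq:goal}.
\end{proof}

\section{The $k$-form case} \label{sec:forms}

All degrees are treated together, by applying Proposition \ref{prop:scalar} to components.

\begin{proof}[Proof of Theorem \ref{thm:Carleman}]
Take finitely many smooth real forms that span every fibre of $\Lambda M$. Replace each such form $\eta$ by the two forms $ds \wedge i_{ds}\eta$ and $\eta - ds \wedge i_{ds}\eta$. We obtain a spanning family $\{\eta_j\}$ in which each member is either normal ($\nu \wedge \eta_j=0$) along all of $\dM$ or tangential ($i_\nu\eta_j=0$) along all of $\dM$.

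The functions $w_j=\ip{w}{\eta_j}$ vanish on $\Gamma_+$ together with their gradients. Uniformly for $\tau \geq 1$,
\[
\sum_j \big(\abs{\nabla w_j}^2 + \tau^2\abs{w_j}^2\big) \simeq \abs{\nabla w}^2 + \tau^2\abs{w}^2.
\]
If $\eta_j$ is tangential, then $w_j=0$ on $\dM$ because $tw=0$. If $\eta_j$ is normal, then
\[
\partial_\nu w_j = \ip{ti_\nu\nabla_\nu w}{ti_\nu\eta_j} + \ip{w}{\nabla_\nu\eta_j},
\]
so $\abs{\partial_\nu w_j} \leq C\abs{w}$ on $\dM$ by \eqref{eq:robin} and \eqref{eq:bc}. On functions, $\Delta_{e \oplus g_0} - c\Delta_g$ has order one. Together with the Weitzenb\"ock formula, this gives
\[
\abs{\Delta_{e \oplus g_0}w_j} \leq C\big(\abs{(-\Delta+Q)w} + \abs{\nabla w} + \abs{w}\big).
\]

The metrics $g$ and $e \oplus g_0$ have equivalent norms and positively proportional normals. We may thus apply Proposition \ref{prop:scalar} to each $w_j$, using its last assertion for the tangential $\eta_j$. Summing over $j$, we find
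\[
K[w]_M^2 + \tau[w]_{\dM}^2 \leq C\norm{e^\Phi(-\Delta+Q)w}^2 + C[w]_M^2 + C\tau^{-1}[w]_{\dM}^2.
\]
Fix $K$ large and then take $\tau$ large to absorb the last two terms. The theorem follows, since $e^{Kx_1^2/2}$ is now a fixed positive function on $M$.
\end{proof}

\section{Complex geometrical optics solutions} \label{sec:cgo}

Suppose that $N^{RA}_Q$ is defined. Let $\cS_\pm(Q)$ be the closure in $L^2(M,\Lambda M)$ of
\begin{equation} \label{eq:solutions}
\{ v \in H^2 : (-\Delta+Q)v=0, \ \cR v \text{ is smooth and supported in } \Gamma_\pm \}.
\end{equation}
We obtain solutions by projecting approximate ones onto $\cS_\pm(Q)$. The error is estimated by the duality argument familiar from Runge approximation, so no traces of $L^2$ solutions are needed.

\begin{prop} \label{prop:cgo}
Let $U=U_\tau$ be smooth forms with
\begin{equation} \label{eq:quasimode}
\abs{U} + \tau^{-1}\abs{\nabla U} + \abs{\Delta U} \leq Ce^{\pm\tau x_1} \quad \text{on } M.
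\end{equation}
For large $\tau$ there is $Z \in \cS_\pm(Q)$ with $\norm{e^{\mp\tau x_1}(U-Z)} = O(\tau^{-1/2})$.
\end{prop}

\begin{proof}
By symmetry we consider the upper sign. Let $Z$ be the orthogonal projection of $U$ onto $\cS_+(Q)$ in $L^2(e^{-2\tau x_1}dV)$. Put
\[
G = e^{-2\tau x_1}(U-Z), \qquad D = \norm{e^{-\tau x_1}(U-Z)} = \norm{e^{\tau x_1}G}.
\]
Then $(G|v)=0$ for all $v \in \cS_+(Q)$, and $(G|U)=D^2$. Let $w \in H^2$ solve $(-\Delta+Q^*)w=G$ with $\cR w=0$. By \eqref{eq:green},
\begin{equation} \label{eq:dual}
(G|v) = (w|(-\Delta+Q)v) - (\cA w|\cR v)_{\dM}, \qquad v \in H^2.
\end{equation}
As $v$ ranges over \eqref{eq:solutions}, $\cR v$ ranges over all smooth pairs supported in $\Gamma_+$. Hence $\cA w=0$ on $\Gamma_+$, and $w$ satisfies \eqref{eq:bc} by Lemma \ref{lem:boundary}. Now take $v=U$ in \eqref{eq:dual}. By \eqref{eq:quasimode} and Theorem \ref{thm:Carleman},
\[
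D^2 \leq C\big(\norm{e^{\tau x_1}w} + \norm{e^{\tau x_1}\nabla w}_{\dM} + \tau\norm{e^{\tau x_1}w}_{\dM}\big) \leq C\tau^{-1/2}D. \qedhere
\]
\end{proof}

For the rest of the paper $c=1$ and $M_0$ is simple. Replacing $M_0$ by a slightly larger simple manifold, we may assume that $M \subset \R \times M_0^{\rm int}$. Fix $y \in \partial M_0$ and let $(r,\theta)$ be polar normal coordinates centred at $y$. They are smooth on $M_0^{\rm int}$, and $dV=J(r,\theta)\,dx_1\,dr\,d\theta$ with $J>0$. Call a smooth form $\eta$ on $\R \times M_0^{\rm int}$ \emph{$y$-parallel} if
\[
\nabla_{\partial_1}\eta = \nabla_{\partial_r}\eta = 0.
\]

\begin{lemma} \label{lem:amplitude}
Let $\eta$ be $y$-parallel, let $k \geq 0$ be an integer, and let $\psi=\pm x_1+ir$. Then $U=e^{\tau\psi}\psi^kJ^{-1/2}\eta$ satisfies \eqref{eq:quasimode} for $\tau \geq 1$.
\end{lemma}

\begin{proof}
Put $\omega=\psi^kJ^{-1/2}\eta$. By the Weitzenb\"ock formula,
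\[
e^{-\tau\psi}\Delta(e^{\tau\psi}\omega) = \tau^2\ip{d\psi}{d\psi}\omega + \tau(2\nabla_{\nabla\psi} + \Delta\psi)\omega + \Delta\omega.
\]
Here $\nabla\psi=\pm\partial_1+i\partial_r$, $\ip{d\psi}{d\psi}=0$ and $\Delta\psi=i\partial_r\log J$. So the first two terms vanish, and $\Delta U=e^{\tau\psi}\Delta\omega$. The bounds follow because $\omega$ is smooth and independent of $\tau$.
\end{proof}

\section{The tensor tomography problem} \label{sec:tensor}

The reduction to integrals over geodesics works in every dimension. We identify the fibres of $\Lambda(\R \times M_0)$ along each line $\R \times \{x'\}$ by translation. Then $y$-parallel forms are independent of $x_1$.

\begin{prop} \label{prop:reduction}
Suppose that $N^{RA}_{Q_1}$ and $N^{RA}_{Q_2}$ agree on $\Gamma_+$ for all smooth data supported in $\Gamma_-$, and that $Q_1 \neq Q_2$. Then there is a nonzero $L^\infty$ endomorphism $P=P(x')$, compactly supported in $M_0^{\rm int}$, such that for all $y \in \partial M_0$ and all $y$-parallel $\eta,\eta'$,
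\begin{equation} \label{eq:ray}
\int \ip{P\eta}{\overline{\eta'}}(r,\theta)\,dr = 0 \quad \text{for almost every } \theta.
\end{equation}
\end{prop}

\begin{proof}
Let $Q=Q_1-Q_2$, extended by zero. We first claim that
\begin{equation} \label{eq:orthogonal}
(QZ_1|Z_2)=0, \qquad Z_1 \in \cS_-(Q_1), \quad Z_2 \in \cS_+(Q_2^*).
\end{equation}
By continuity we may take $Z_1,Z_2$ in the dense subspaces \eqref{eq:solutions}. Let $Z_1'$ solve $(-\Delta+Q_2)Z_1'=0$ with $\cR Z_1'=\cR Z_1$, and put $w=Z_1'-Z_1$. Then $(-\Delta+Q_2)w=QZ_1$ and $\cR w=0$, while $\cA w=0$ on $\Gamma_+$ by hypothesis. So \eqref{eq:green} gives $(QZ_1|Z_2)=-(\cA w|\cR Z_2)_{\dM}=0$.

For smooth $\beta(\theta)$ the form $\beta\eta$ is again $y$-parallel. By Lemma \ref{lem:amplitude}, Proposition \ref{prop:cgo} applies to
\[
U_1 = e^{\tau(-x_1+ir)}(x_1-ir)^kJ^{-1/2}\beta\eta, \qquad U_2 = e^{\tau(x_1+ir)}J^{-1/2}\eta'.
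\]
Insert the resulting $Z_1,Z_2$ in \eqref{eq:orthogonal}. The exponentials cancel, and letting $\tau \to \infty$ gives
\begin{equation} \label{eq:moments}
\iiint \beta(\theta)(x_1-ir)^k\ip{Q\eta}{\overline{\eta'}}\,dx_1\,dr\,d\theta = 0, \qquad k=0,1,2,\dots.
\end{equation}
Since $Q \neq 0$ has compact support, the Weierstrass approximation theorem shows that the moments $\int x_1^kQ(x_1,x')\,dx_1$ do not all vanish almost everywhere. Let $P$ be the nonzero moment with the least $k$. For this $k$, expand $(x_1-ir)^k$ in \eqref{eq:moments} and integrate in $x_1$. Only the term $x_1^k$ survives. As $\beta$ is arbitrary, we obtain \eqref{eq:ray}.
\end{proof}

Now let $n=3$, so that $M_0$ is a simple surface. We use the following two results, in which $\gamma$ runs over the maximal unit speed geodesics of $M_0$.
\begin{itemize}
\item[(R)] \emph{Regularity} \cite[Section 4]{FSU}. Let $\kappa$ be a smooth nowhere vanishing complex function on the unit circle bundle of $M_0$, and let $f \in L^2(M_0)$ have compact support in $M_0^{\rm int}$. If $\int \kappa(\gamma,\dot\gamma)f(\gamma)\,dr=0$ for almost every $\gamma$, then $f$ is smooth. (The normal operator of this transform is elliptic of order $-1$.)
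\item[(I)] \emph{Injectivity} \cite[Theorem 1.1]{PSU13}. Let $T$ be a smooth symmetric $m$-tensor with $\int T(\dot\gamma,\dots,\dot\gamma)\,dr=0$ for all $\gamma$. If $m=0$, then $T=0$. If $m \geq 1$, then $T$ is the symmetrized covariant derivative of a smooth symmetric $(m-1)$-tensor $p$ with $p|_{\partial M_0}=0$. We need only $m \leq 2$.
\end{itemize}

The surface $M_0$ is a disc, so it has a global isothermal coordinate $z$ with $g_0=e^{2\mu}\abs{dz}^2$. Put $\zeta=e^\mu dz$. Then $\abs{\zeta(v)}=1$ for every real unit vector $v$.

\begin{lemma} \label{lem:ray}
Let $f \in L^\infty(M_0)$ have compact support in $M_0^{\rm int}$, and let $m$ be an integer with $\abs{m} \leq 2$. If $\int \zeta(\dot\gamma)^mf(\gamma)\,dr=0$ for almost every $\gamma$, then $f=0$.
\end{lemma}

\begin{proof}
After complex conjugation we may assume $m \geq 0$. By (R), $f$ is smooth. The integrals then vanish for all $\gamma$, and (I) applies to $T=f\zeta^{\otimes m}$. This settles $m=0$. If $m=1$, then $f\zeta=dp$, so $p$ is holomorphic with zero boundary values, and $p=0$. If $m=2$, write $p=p_1\,dz+p_2\,d\bar z$. The $d\bar z^2$ and $dz\,d\bar z$ components of $T$ vanish, which means that
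\[
\partial_{\bar z}(e^{-2\mu}p_2)=0, \qquad \partial_{\bar z}p_1 + \partial_zp_2=0.
\]
The maximum principle gives first $p_2=0$ and then $p_1=0$.
\end{proof}

The functions $\zeta(v)^mf$ are the fibrewise Fourier modes of \cite{GK}. For smooth $f$, the lemma is also a special case of \cite[Theorem 1.1]{PSU12}.

\begin{proof}[Proof of Theorems \ref{thm:RA} and \ref{thm:AR}]
As noted in Section \ref{sec:results}, it suffices to prove Theorem \ref{thm:RA}. Suppose that $Q_1 \neq Q_2$, and take $P$ from Proposition \ref{prop:reduction}. The eight wedge products $\zeta^I$ of $dx_1,\zeta,\bar\zeta$ form a frame of $\Lambda(\R \times M_0)$. Let $m_I \in \{-1,0,1\}$ be the number of factors $\zeta$ in $\zeta^I$ minus the number of factors $\bar\zeta$.

Fix $y \in \partial M_0$ and put $\sigma=\zeta(\partial_r)$, so that $\abs{\sigma}=1$. If $*_0$ is the Hodge star of $M_0$, oriented by $z$, then $\sigma^{-1}\zeta = dr+i\,{*_0dr}$. This form is $y$-parallel, as are its conjugate and $dx_1$. Hence every $\sigma^{-m_I}\zeta^I$ is $y$-parallel, and \eqref{eq:ray} gives
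\[
\int \zeta(\dot\gamma)^{m_L-m_I}\,\ip{P\zeta^I}{\overline{\zeta^L}}(\gamma)\,dr = 0
\]
for all $I,L$ and almost every $\gamma$ starting at $y$. The functions $\ip{P\zeta^I}{\overline{\zeta^L}}$ do not depend on $y$, so they all vanish by Fubini's theorem and Lemma \ref{lem:ray}. Thus $P=0$, a contradiction.
\end{proof}

\section{Higher dimensions} \label{sec:higher}

The assumption $n=3$ was used only to invert \eqref{eq:ray}. In Euclidean space there is a parallel frame, and the Fourier transform does this in any dimension.

\begin{proof}[Proof of Theorem \ref{thm:Euclid}]
Again it suffices to treat $N^{RA}$. Rotate so that $\alpha \cdot x=x_1$, and let $M_0 \subset \R^{n-1}$ be a large closed ball. Suppose that $Q_1 \neq Q_2$, and take $P$ from Proposition \ref{prop:reduction}. The forms $dx^I$ are $y$-parallel for every $y$. So by \eqref{eq:ray}, each entry $f=\ip{P\,dx^I}{dx^L}$ has integral zero over almost every line in $\R^{n-1}$. By Fubini's theorem, $\hat f$ vanishes on $\theta^\perp$ for almost every unit vector $\theta$. Since $\hat f$ is continuous and $n-1 \geq 2$, it follows that $\hat f=0$. Thus $P=0$, a contradiction.
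\end{proof}

\end{document}
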